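\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ca}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Relaxation time and grain size scaling of the barchan dune attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relaxation of a barchan dune slice is treated analytically in a nonlocal minimal model whose separation bubble is the mirror image of the windward face. The steady dune is constructed and its velocity is bounded uniformly in the grain size. If the sand flux is in phase with the outer flow, the dune is proved to be linearly stable, and every disturbance has a decay time below two turnover times. The mean relaxation time of a slightly too steep heap is obtained exactly and amounts to $0.247\pm0.005$ turnover times. It is proportional to the dune mass, and its product with the dune velocity is independent of the grain size. Stability and both time scales persist for a finite saturation length when the phase lead of the shear stress is small.
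\end{abstract}

Migrating dunes bury roads, fields and settlements. A forecast of their advance needs two quantities: the velocity of a dune, and the time it takes to recover its shape after a disturbance. Much more is known about the first than about the second.

The simplest system for this question is a two-dimensional slice of a barchan on a firm floor. Minimal models \cite{kroy,andreotti} predict a velocity $v$ roughly reciprocal to the length $L$, and their numerical integration reveals a shape attractor \cite{fischer}. Steady profiles have been given in closed form after replacing the nonlocal shear stress by a local expression \cite{andreotti}, and have been computed for a separated potential flow \cite{charru}. The existence proof for the related Fowler equation yields bore-like waves and no isolated dune \cite{azerad}. Hersen et al.\ \cite{hersen} asked whether the turnover time $L/v$ governs the relaxation of the shape, and showed that the volume of a three-dimensional barchan evolves much more slowly. In experiments the steady shape appears after about one turnover time in two dimensions \cite{cartoon} and about 2.5 in three \cite{alvarez}.

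Groh, Aksel, Rehberg and Kruelle \cite{groh} varied the grain diameter $d$ and the mass $m$ of dune slices under water. They found that heavier dunes relax more slowly, and that coarser grains speed up both migration and relaxation. They detected no effect of $d$ on the shape or on the velocity exponents. For the relaxation these are qualitative trends. To our knowledge, neither the stability of a dune with slip face nor its relaxation time has been derived from a nonlocal model. In this paper we derive both, and obtain a quantitative law that ties the two grain size trends together.

We use the linear transport equations of Refs.~\cite{andreotti,hersen} for the height $h$ and the sand flux $q$ on the windward face,
\begin{equation}\label{model}
\partial_th+\partial_xq=0,\qquad \ell\,\partial_xq+q=Q\,(1+A\Lambda h_e+B\,\partial_xh).
\end{equation}
Here $\Lambda=\Hi\partial_x$, where $\Hi u(x)=\pi^{-1}\,\mathrm{p.v.}\!\int u(r)\,dr/(x-r)$ is the Hilbert transform. The grain size enters through the flat-bed flux $Q$ and the saturation length $\ell$. The coefficients $A$ and $B$ are constants; Kroy et al.\ use $B/A=0.25$ \cite{kroy}. We take either $\ell,B>0$, or $\ell=B=0$, which we call the \emph{in-phase limit}.

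At the toe, $h$, $\partial_xh$ and $q$ vanish. At the brink $x_b$ the flow separates with a horizontal tangent. The slip face is treated as a vertical step that traps all sand, so that $\dot x_bh=q$ there. The envelope $h_e$ of dune and separation bubble is usually completed by an empirical cubic. We use instead the mirror image $h_e(x_b\pm s)=h(x_b-s)$, a device taken from Riabouchinsky's theory of cavities \cite{riab}. A symmetric envelope also appears in the qualitative discussion of Ref.~\cite{kroy}. For a dune of height $H=L/6$ the mirror bubble is as long as the usual cubic of maximum slope $1/4$. All results below refer to this closure.

Let $L$ be the steady windward length and $S\propto m$ the cross-sectional area. Within the proofs, lengths are measured in units of $L$, heights in $L/A$ and times in $L^2/(AQ)$. We put $l=\ell/L$ and $\eps=B/A$. A prime denotes the derivative with respect to $s=x_b-x$. With $M=\int_s^\infty h$, mass conservation gives $q=\dot x_bh-\partial_tM$, and the model becomes
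\begin{equation}\label{frame}
(1-l\partial_s)(\dot x_bh-\partial_tM)=1+\Lambda h-\eps h',\qquad M(0,t)=S,
\end{equation}
with $h$ even in $s$. Let $X_e$ and $X_o$ be the even and the odd functions in the Sobolev space $\mathrm H^{1/2}(\mathbb R)$ that vanish for $|s|>1$. A \emph{steady dune} has a slope $\theta=-h'\in X_o$ with
\begin{equation}\label{steady}
\Hi\theta-b\theta+vh=1,\quad\theta\ge0\quad\text{on }(0,1),\qquad b=\eps-lv\ge0 .
\end{equation}
The restriction $b\ge0$ means that the dune is not faster than short surface waves, whose speed is $BQ/\ell$.

Let $\eta$ be a small disturbance of $h$ at fixed mass, and $\mu$ that of $\dot x_b$. The odd function $W=\int_s^1\eta$ vanishes at $s=0$ and $s=1$. Linearizing Eq.~(\ref{frame}) gives
\begin{equation}\label{lin}
\partial_tV+N=\mu g,\qquad V=W+l\eta,\quad N=\Lambda\eta-b\eta'-v\eta,\quad g=h+l\theta .
\end{equation}
We require $\eta\in\mathcal D=\{\eta\in X_e:\zeta\eta\in\mathrm H^1\}$. Here $\zeta$ is a smooth even cutoff, supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$, so the condition excludes a singularity at the brink.

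Two times characterize the relaxation. The \emph{slowest decay time} $\tau$ is given by $1/\tau=-\sup\re\sigma$, taken over all modes $\eta\propto e^{\sigma t}$. For the second, we imitate the experiment and start from a heap that is too high and too short, $(1+a)h((1+a)s)$ with small $a$. This means $\eta|_{t=0}\propto(sh)'$. The excess height of the centre of mass is proportional to $z(t)=\int_0^1h\eta\,ds$, and the \emph{mean relaxation time} is
\begin{equation}\label{mean}
\bar\tau=\frac1{z(0)}\int_0^\infty z(t)\,dt .
\end{equation}
For a single exponential, as fitted to the aspect ratio in Ref.~\cite{groh}, this integral returns the time constant. For $l>0$ we understand $\int\eta\,dt$ as the solution of the Laplace transform of Eq.~(\ref{lin}) at zero frequency.

The analysis needs a few tools. Scalar products and norms refer to $L^2(0,1)$, and a subscript $e$ or $o$ on an operator indicates the parity of its argument. We write $E(u,\chi)=\ip{u}{\Lambda\chi}$ and $E(u)=E(u,u)$. Kulczycki et al.\ \cite{kkms} proved that the eigenvalues $\lambda_j$ of $\Lambda$ on $(-1,1)$, with zero exterior values, are simple and grow like $j\pi/2$. The eigenfunctions are alternately even and odd. The two lowest odd eigenvalues satisfy
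\[
2.75475<\lambda_2<2.75476,\qquad 5.8921<\lambda_4<5.8922,
\]
and we put $G=\lambda_4-\lambda_2>3.137$.

The mirror image acts through the Carleman operator
\[
\Ca u(s)=\frac1\pi\int_0^1\frac{u(r)\,dr}{s+r},\qquad \Hi_e-\Hi_o=2\Ca,\qquad
D(u):=\ip{u}{\Ca u}=\frac1\pi\int_0^\infty|\ip{e^{-ps}}{u}|^2dp .
\]
On the half-line, $\Lambda_os^{ik}=k\coth(\pi k/2)\,s^{ik-1}$, and $\Ca$ multiplies $s^{ik-1/2}$ by $1/\cosh\pi k$. In particular $\Ca$ is bounded. Since $k\coth(\pi k/2)\ge\max(|k|,2/\pi)$ and $\cosh\pi k\ge1+4k^2$, the Mellin transform gives
\begin{equation}\label{mellin}
|\ip{u'}{\chi}|^2\le E(u)E(\chi),\qquad E(u)\ge\frac2\pi\int_0^1\frac{|u|^2}{s}\,ds,\qquad D((su)')\le\frac14\|u\|^2 .
\end{equation}
The first two inequalities hold for $u,\chi\in X_o$, and the third for $u\in\mathrm H^1(0,1)$ with $u(1)=0$. By the Fourier transform the first also holds for $u\in X_o$ and $\chi\in X_e$.

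The last tool is a weighted identity of the kind Kato used for the Korteweg--de Vries equation \cite{kato}. For a weight $w$ that is smooth on $[0,1]$, integration by parts and $\Lambda W=-\Hi\eta$ give $\ip{wW}{\Lambda\eta}=E(w'W,W)+\ip{w\eta}{\Hi\eta}$. Symmetrizing the kernel of the last term, we obtain
\begin{gather}
\re\ip{wW}{\Lambda\eta}=\re E(w'W,W)+w(0)D(\eta)+\frac1{2\pi}\int_0^1\!\!\int_0^1k_w\,\bar\eta(s)\eta(r)\,ds\,dr,\label{weight}\\
k_w=\frac{w(s)-w(r)}{s-r}+\frac{w(s)+w(r)-2w(0)}{s+r}.\nonumber
\end{gather}
For affine $w$ the kernel $k_w$ is constant and drops out, because $\int\eta=0$. In general $\partial_s\partial_rk_w=O(1/(s+r))$, so two integrations by parts show that the double integral is $O(\|W\|^2)$.

We begin with the steady shape.

\medskip\noindent\textbf{Result 1.} \emph{A steady dune exists for every $L\ge L_0=\lambda_2\ell A/B$. If $B/A\le1/3$, it is unique and}
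\begin{equation}\label{vel}
\lambda_2\le\frac{vL}{AQ}\le\lambda_2\,(1+2.5\,b^2),\qquad 0\le b\le B/A .
\end{equation}
\emph{In the in-phase limit there is exactly one steady dune for each mass, and its shape is independent of mass and grain size.}\medskip

To prove this, we differentiate Eq.~(\ref{steady}) and get $\Lambda\theta-b\theta'=v\theta$. The associated form on real functions in $X_o$ is $a_b(u,\chi)=E(u,\chi)-b\ip{u'}{\chi}$. It is bounded by Eq.~(\ref{mellin}), it satisfies $a_b(u,u)=E(u)$, and its adjoint is $a_{-b}$. Off the diagonal the kernel of $\Lambda_o$ is $[(s+r)^{-2}-(s-r)^{-2}]/\pi<0$. The drift term is local, so the positive and negative parts of any $u$ obey $a_b(u^+,u^-)\le0$. The semigroup of $a_b$ is therefore positive. It is irreducible, because multiplication by the indicator of a nontrivial subset of $(0,1)$ does not preserve $X_o$ (both criteria are in Ref.~\cite{ouhabaz}, Ch.~2).

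The resolvent is compact. By the Krein--Rutman theorem there is, up to a factor, exactly one nonnegative eigenfunction $\theta_b$. Its eigenvalue $\lambda(b)=\lambda(-b)$ is the reciprocal spectral radius of a compact operator that depends continuously on $b$, and is thus continuous.

With $h=\int_s^1\theta_b$, the function $\Hi\theta_b-b\theta_b+\lambda h\in\mathrm H^{1/2}(\mathbb R)$ is constant on $(0,1)$. For $s>1$ it equals $\frac2\pi\int_0^1r\theta_b\,dr/(s^2-r^2)$, which is positive and increases as $s\downarrow1$. A function in $\mathrm H^{1/2}$ cannot jump, so the constant is positive. Hence exactly one positive multiple of $\theta_b$ solves Eq.~(\ref{steady}). Steady dunes thus correspond to the roots $b\ge0$ of
\begin{equation}\label{root}
b+l\lambda(b)=\eps .
\end{equation}
The left side is $l\lambda_2\le\eps$ at $b=0$ and at least $\eps$ at $b=\eps$, so a root exists.

Let $\psi\ge0$ be the unit eigenfunction for $\lambda_2$. We scale $\theta_b=\psi+\varphi$ with $\varphi\perp\psi$ and put $\Delta=\lambda-\lambda_2\ge0$. Testing the eigenvalue equation with $\theta_b$ and with $\psi$ yields
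\[
\Delta=E(\varphi)-\lambda\|\varphi\|^2,\qquad \Delta^2=b^2\ip{\varphi'}{\psi}^2\le b^2\lambda_2E(\varphi).
\]
As long as $\Delta<G$, the inequality $E(\varphi)\ge\lambda_4\|\varphi\|^2$ gives
\begin{equation}\label{phi}
\lambda_4\|\varphi\|^2\le E(\varphi)\le\frac{\lambda_4\Delta}{G-\Delta},\qquad \Delta(G-\Delta)\le\lambda_2\lambda_4b^2 .
\end{equation}
For $|b|\le1/3$ the value $\Delta=0.76$ violates the last inequality, so $\Delta<0.76$ by continuity. Inserting this bound gives Eq.~(\ref{vel}) and $\|\varphi\|^2\le0.32$.

Suppose that $b_1$ and $b_2$ both solve Eq.~(\ref{root}) with $\eps\le1/3$. We evaluate $a_{b_1}-a_{b_2}$ on the pair $(\theta_{b_1},\theta_{-b_2})$ and use $E(\theta_b)=\lambda\|\theta_b\|^2$. This gives
\[
0.68\,|\lambda(b_1)-\lambda(b_2)|\le1.32\,|b_1-b_2|\sqrt{\lambda(b_1)\lambda(b_2)} .
\]
Since $l\lambda(b_i)\le\eps$, it follows that $|b_1-b_2|\le2\eps|b_1-b_2|$, and so $b_1=b_2$. In the in-phase limit $b=0$ and no parameter remains. This completes the proof.

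Multiplying Eq.~(\ref{steady}) by $s\theta$ removes the Hilbert transform by antisymmetry and leaves
\begin{equation}\label{virial}
S=\tfrac12v\|h\|^2-b\ip{\theta}{s\theta}.
\end{equation}
This relation fixes the amplitude. Together with Eq.~(\ref{phi}) it shows that $\theta$ converges in $X_o$ to the in-phase slope as $\eps\to0$, uniformly in $L\ge L_0$.

We need some numbers for the in-phase shape $\hat h=h/H$, namely
\[
f=\int_0^1\hat h\,ds,\qquad n=\|\hat h\|^2,\qquad \bar s=\ip{\hat h}{s\hat h}/n .
\]
Equation~(\ref{virial}) reads $vH=2f/n$. With $s=\cos\phi$ we take the trial function
\[
\theta_*=\sin2\phi-\tfrac14\sin4\phi=s\sqrt{1-s^2}\,(3-2s^2).
\]
From $\Lambda\sin j\phi=j\sin j\phi/\sin\phi$ we get $E(\theta_*)=9\pi/16$. Also $\|\theta_*\|^2=202/315$ and $\int\theta_*=11/15$. The projection $\theta_\parallel$ of $\theta_*$ on $\psi$ obeys
\[
\|\theta_\parallel-\theta_*\|^2\le\big(E(\theta_*)-\lambda_2\|\theta_*\|^2\big)/G<0.014^2,
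\]
so $\int\theta_\parallel>0.719$ and $\|\hat h'\|<1.114$. The trial shape is $\hat h_*=(1-s^2)^{3/2}(1-6s^2/11)$. Its integrals are elementary: $f_*=15\pi/88$, $\int s\hat h_*=13/77$, $n_*=0.40585\ldots$, $\bar s_*=0.24690\ldots$, $\|1-2\hat h_*\|<0.694$ and $\|(s-\bar s_*)\hat h_*\|<0.112$. In the identity
\[
\hat h(s)-\hat h_*(s)=\frac1{\int\theta_\parallel}\int_0^1\big[1_{r>s}-\hat h_*(s)\big](\theta_\parallel-\theta_*)(r)\,dr
\]
the kernel has squared $L^2$ norm $\frac12-2\int(1-s)\hat h_*+n_*<0.173$. Therefore $\|\hat h-\hat h_*\|<0.0082$, and the angle between $\hat h$ and $\hat h_*$ is below $0.013$. Now $f/\sqrt n$ is the cosine of the angle between $\hat h$ and 1, and $n(\bar s-\bar s_*)=\int(s-\bar s_*)(\hat h^2-\hat h_*^2)$. We conclude that
\begin{equation}\label{numbers}
\begin{gathered}
0.628<\sqrt n<0.646,\qquad 0.833<f/\sqrt n<0.848,\\
\|1-2\hat h\|<0.712,\qquad 0.242<\bar s<0.252 .
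\end{gathered}
\end{equation}

We turn to the relaxation time and its dependence on the dune size.

\medskip\noindent\textbf{Result 2.} \emph{In the in-phase limit the steady dune is linearly exponentially stable. There is a number $\kappa$, independent of all parameters, such that}
\begin{equation}\label{main}
\tau=\kappa\,\frac Lv\quad\text{with }0<\kappa<2,\qquad\qquad \bar\tau=\bar s\,\frac Lv=(0.247\pm0.005)\,\frac Lv .
\end{equation}
\emph{The rates of all modes, counted with algebraic multiplicity, obey the sum rule $\sum_j(-1/\sigma_j)=\bar\tau$.}\medskip

Here $v=\lambda_2$ is not an even eigenvalue, so $R=(\Lambda_e-v)^{-1}$ exists. Let $Y=\int_0^sh$. From Eq.~(\ref{steady}), the rule $\Lambda(su)=s\Lambda u+\Hi u$ and $\Hi_e-\Hi_o=2\Ca$ we find
\begin{equation}\label{three}
\begin{gathered}
(\Lambda_e-v)h=-1,\qquad(\Lambda_e-v)(s\theta)=1-vh,\\
(\Lambda_e-v)(sh)=vY-2s-2\Ca[(sh)'] .
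\end{gathered}
\end{equation}
In particular $R1=-h$ and $Rh=-(h+s\theta)/v$. Moreover $\ip hN=-\int\eta=0$.

Let $\Pi$ be the orthogonal projection on $h^\perp$, and put $P=\Pi W=W+c\hat h$ with $c=-\ip{\hat h}W/n$. This removes the translation of the dune, and Eq.~(\ref{lin}) becomes
\[
\partial_tP=-N,\qquad P=TN,\qquad T=\Pi IR,\qquad Iu=\int_s^1u .
\]
Every $N\perp h$ is admissible, since $\eta=RN$ has zero mean. The operator $T$ is injective on $h^\perp$, because $P=0$ and $W(0)=0$ force $c=0$. Equation~(\ref{weight}) with $w=1$ gives $\re\ip PN=D(\eta)\ge0$. Hence $-T^{-1}$ generates a contraction semigroup on $h^\perp$, and the linear problem is well posed.

To obtain a rate we take $w=s+\frac14$. Equation~(\ref{weight}) gives
\[
\re\ip{wW}N=E(W)-\tfrac v2\|W\|^2+\tfrac14D(\eta).
\]
The third identity in Eq.~(\ref{three}), integrated by parts, gives
\[
\ip{w\hat h}N=\ip{v\hat h-2/H}W-2\ip{(s\hat h)'}{\Ca\eta}.
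\]
Here we insert $2/H=vn/f$ and $\int W=\ip{1-2\hat h}W-2nc$. The sum of the two contributions is
\begin{align*}
\re\ip{wP}N={}&E(W)-\tfrac v2\|W\|^2+\tfrac14D(\eta)+vn\Big(\frac{2n}f-1\Big)|c|^2\\
&-\frac{vn}f\re\big[\bar c\,\ip{1-2\hat h}W\big]-2\re\big[\bar c\,\ip{(s\hat h)'}{\Ca\eta}\big].
\end{align*}
Put $\xi=\sqrt n\,|c|$ and $y=\|P\|$, and let $\rho$ be the distance of $W$ from the line spanned by $\psi$. Then $\|W\|^2=\xi^2+y^2$ and $E(W)\ge v\|W\|^2+G\rho^2$. The function $1-2\hat h$ is orthogonal to $\psi\propto\hat h'$, so $|\ip{1-2\hat h}W|\le0.712\rho$. By Eq.~(\ref{mellin}) the last term has modulus at most $\xi\sqrt{D(\eta)}\le\xi^2+D(\eta)/4$. With Eq.~(\ref{numbers}) we arrive at
\begin{equation}\label{form}
\re\ip{wP}N\ge\tfrac v2y^2+3.13\rho^2-2.36\rho\xi+1.69\xi^2 .
\end{equation}

Let $\omega$ be the angle between $\hat h$ and $\psi$. It satisfies $1/\cos\omega=2\|\hat h\|\|\hat h'\|<1.44$. Since $P\perp\hat h$, we have $|\ip\psi W|\le\xi\cos\omega+y\sin\omega$. Thus $\rho\ge y\cos\omega-\xi\sin\omega$, which gives $y\le1.44\rho+1.04\xi$. The last three terms of Eq.~(\ref{form}) therefore exceed $0.35y^2$ by at least $2.40\rho^2-3.41\rho\xi+1.31\xi^2$, a positive definite form. As $w\le5/4$,
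\begin{equation}\label{decay}
\frac12\frac{d}{dt}\ip P{wP}\le-\frac45\Big(\frac v2+0.35\Big)\ip P{wP}.
\end{equation}
The rate exceeds $v/2$ because $v<2.8$. This proves exponential stability and $\kappa<2$.

For the mean time we use $z=\ip{Rh}N=-\frac d{dt}\ip{Rh}P$. The initial disturbance $(sh)'$ has $P=-(s-\bar s)h$ and $z(0)=\|h\|^2/2$. By Eq.~(\ref{decay}),
\[
\int_0^\infty z\,dt=\frac1v\ip{h+s\theta}{(s-\bar s)h}=\frac1{2v}\int_0^1(2s-\bar s)h^2ds=\frac{\bar s\,\|h\|^2}{2v},
\]
so $\bar\tau=\bar s/v$.

Finally, $I$ and $R$ are Hilbert--Schmidt operators, so $T$ is of trace class. The kernel of $I+I^*$ is 1 and $R$ is real symmetric, whence $\operatorname{tr}(IR)=\frac12\ip1{R1}=-S/2$. With $I^*h=Y$ and $v\|h\|^2=2S$,
\[
\operatorname{tr}T=-\frac S2-\frac{\ip Y{Rh}}{\|h\|^2}=-\frac S2+\frac{S^2+\ip h{sh}}{2S}=\frac{\bar s}v .
\]
By Lidskii's theorem \cite{gk} the trace is the sum of the eigenvalues $-1/\sigma_j$. This is the sum rule. It shows that modes exist, so $\kappa>0$, and the proof is complete.

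Real grains have a finite saturation length, and the shear stress leads the topography. This is a singular perturbation of the in-phase limit: a flat bed becomes unstable at all wavelengths above $2\pi\ell A/B$ \cite{andreotti}. The next result covers dunes whose windward face is many such wavelengths long.

\medskip\noindent\textbf{Result 3.} \emph{For all $K\ge1$ and $\delta>0$ there is $\eps_0>0$ with the following property. If $0<B/A<\eps_0$ and $L_0\le L\le K(A/B)^2\ell$, then all modes of the steady dune decay, and}
\[
|\tau v/L-\kappa|<\delta,\qquad|\bar\tau v/L-\bar s|<\delta .
\]

For the proof, consider any sequence of such dunes with $\eps\to0$. Then $l\le\eps/\lambda_2\to0$ and $b^2\le Kl$, and $\theta$ converges in $X_o$.

We first treat bounded rates. Let $\mathcal R=\{F\in X_e^*:\zeta F\in L^2\}$. The map $\Lambda:X_e\to X_e^*$ is an isomorphism and the commutator $[\Lambda,\zeta]$ is bounded on $L^2$. Thus $\Lambda:\mathcal D\to\mathcal R$ is an isomorphism. The drift $\eta\mapsto\operatorname{sgn}(s)\eta'$ is bounded between these spaces, and the other terms of Eq.~(\ref{lin}) are compact. Hence
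\[
(\eta,\mu)\mapsto\Big(\sigma V+N-\mu g,\ \int_0^1\eta\Big)
\]
is, for small $b$, an analytic family of Fredholm operators of index zero from $\mathcal D\times\mathbb C$ to $\mathcal R\times\mathbb C$. It converges in norm to the in-phase family, locally uniformly in $\sigma$. The limit is invertible at $\sigma=0$ by Result~2, which gives the convergence of $\bar\tau$. By the operator form of Rouch\'e's theorem \cite{gs}, every in-phase rate is a limit of rates, and every finite limit of rates is an in-phase rate.

It remains to exclude a sequence of modes with $|\sigma|\to\infty$ and $\re\sigma$ bounded below. Suppose that one exists, and normalize it by
\begin{equation}\label{norm}
E(W)+D(\eta)+lE(\eta)+lb|\eta(0)|^2=1 .
\end{equation}
Below, $\lesssim$ hides constants that are uniform along the sequence. Equation~(\ref{mellin}) gives $\|\eta\|^4\le E(W)E(\eta)$, so
\begin{equation}\label{crude}
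\|\eta\|\le l^{-1/4},\qquad b|\eta(0)|\le\sqrt{b/l}\lesssim l^{-1/4}.
\end{equation}

We take $w=e^{Ks}$ and put $\tilde W=\sqrt w\,W$ and $\tilde\eta=\sqrt w\,\eta$. The difference $\re E(wu,u)-E(\sqrt w\,u)$ has a bounded kernel and is $O(\|u\|^2)$. Equation~(\ref{weight}) and integration by parts in the local terms then give
\[
\re\ip{wV}N=KE(\tilde W)+D(\eta)+lE(\tilde\eta)+\tfrac12lb|\eta(0)|^2-b\|\tilde\eta\|^2+O(\|W\|^2+l\|\eta\|^2).
\]
The negative term represents the flat-bed instability. Since $\tilde\eta=-\tilde W'+K\tilde W/2$, Eq.~(\ref{mellin}) bounds it by
\[
b\|\tilde\eta\|^2\le\sqrt{KlE(\tilde W)E(\tilde\eta)}+O(\|W\|^2)\le\tfrac12\big[KE(\tilde W)+lE(\tilde\eta)\big]+O(\|W\|^2).
\]
Multiplication by $\sqrt w$ is an isomorphism of $X_o$ and of $X_e$. Hence there is a constant $c_0>0$ with
\begin{equation}\label{coer}
\re\ip{wV}N\ge c_0-O(\|W\|^2+l^{1/2}).
\end{equation}

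Next we show that $J=\ip{wg}N$ satisfies
\begin{equation}\label{J}
|J|\lesssim1+b|\eta(0)| .
\end{equation}
The part $l\ip{w\theta}N$ is $O(l\sqrt{E(\eta)})=O(l^{1/2})$. For $u$ bounded in $\mathrm H^1(0,1)$ we have $\ip u\eta=\ip{u'}W=O(1)$, which covers $v\ip{wh}\eta$. The drift contributes $bH\eta(0)+O(b\|\eta\|)$, and $b\|\eta\|\lesssim l^{1/4}$. The remaining term is $\ip{wh}{\Lambda\eta}=\ip{\Hi_o(Kwh-w\theta)}\eta$, where by Eq.~(\ref{steady})
\begin{align*}
\Hi_o(wh)&=\Hi_e(wh)-2\Ca(wh),\\
\Hi_o(w\theta)&=w(1-vh)+bw\theta+\frac2\pi\int_0^1\frac{r\,[w(r)-w(s)]}{s^2-r^2}\,\theta(r)\,dr .
\end{align*}
The term $\Ca(wh)$ is controlled by $D(\eta)\le1$, and $bw\theta$ by $b\|\eta\|$. The other three terms are bounded in $\mathrm H^1(0,1)$. For the integral this holds because the $s$-derivative of its kernel is $O(1/(s+r))$. This proves Eq.~(\ref{J}).

Now choose $c$ such that $U=V+cg$ obeys $\ip{wg}U=0$. Then $|c|\lesssim1$, and the mode equation gives
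\begin{gather}
\sigma U+N=\nu g,\qquad\nu=J/\ip{wg}g=O(l^{-1/4}),\label{U}\\
-\re\sigma\,\ip U{wU}=\re\ip{wV}N+\re(\bar cJ).\label{balance}
\end{gather}
Along a subsequence, $c\to c_\infty$ and $W\to W_\infty$ in $L^2$, with $W_\infty\in X_o$. Also $l\eta\to0$ in $L^2$. The distributions $N$ are bounded on $(0,1)$ and $|\sigma|\to\infty$. By Eq.~(\ref{U}) the limit $W_\infty+c_\infty h$ of $U$ is a multiple of $h$. It is orthogonal to $wh$, so it vanishes. The second inequality of Eq.~(\ref{mellin}) and $h(0)>0$ now force $c_\infty=0$. Thus $\|U\|$, $\|W\|$ and $c$ tend to zero. Equations~(\ref{coer}), (\ref{J}) and (\ref{balance}) are then contradictory, provided that
\begin{equation}\label{last}
b\,|c|\,|\eta(0)|\to0 .
\end{equation}

To establish this, put $p_*^2=|\sigma|l^{1/4}$. On the whole line $\Lambda u$ and $u'$ have the same $L^2$ norm. Applying this to $u=\zeta\eta$ and absorbing the small drift gives
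\[
\|(\zeta\eta)'\|\lesssim\|N\|+\|\eta\|\lesssim|\sigma|\|U\|+l^{-1/4}.
\]
Since $|\eta(0)|^2\lesssim\|\eta\|\|(\zeta\eta)'\|$, we get $b^2|\eta(0)|^2\lesssim l^{1/2}(p_*^2\|U\|+1)$. The geometric mean of this bound and the bound $l^{-1/2}$ from Eq.~(\ref{crude}) is
\begin{equation}\label{trace}
b^2|\eta(0)|^2\lesssim p_*\|U\|^{1/2}+1 .
\end{equation}
If $p_*\le1$, this suffices. Otherwise let $p_0=\min(p_*,1/l)$. Because $D(\eta)\le1$, there is $p\in[p_0,2p_0]$ with $|\ip{e^{-ps}}\eta|\lesssim p^{-1/2}$. Also $\ip{e^{-ps}}V=(l-1/p)\ip{e^{-ps}}\eta$. For $\chi=\zeta e^{-ps}$ it follows that
\[
|\ip\chi V|\lesssim p^{-3/2},\qquad p^{-1}\lesssim\ip\chi g\lesssim1,\qquad
|\ip\chi N|\lesssim p^{1/2}\|\eta\|+b|\eta(0)|\lesssim p^{1/2}l^{-1/4}.
\]
Testing Eq.~(\ref{U}) with $\chi$ gives $|c|/p\lesssim p^{-3/2}+p^{1/2}/p_*^2$, and so $|c|^2\lesssim1/p_0$. If $p_0=p_*$, Eq.~(\ref{trace}) yields $b^2|c|^2|\eta(0)|^2\lesssim\|U\|^{1/2}+|c|^2$. If $p_0=1/l$, Eq.~(\ref{crude}) yields $b^2|c|^2|\eta(0)|^2\lesssim l^{1/2}$. In each case Eq.~(\ref{last}) holds, and Result~3 is proved.

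\begin{table}[ht]
\centering
\caption{Constants of the in-phase attractor. The intervals are proved enclosures, obtained from Eqs.~(\ref{virial}), (\ref{numbers}) and (\ref{main}).}\label{tab}
\medskip
\begin{tabular}{lll}
quantity & exact value & enclosure\\
\hline
$AH/L$ & $2f/(\lambda_2n)$ & $0.96\pm0.03$\\
$\bar\tau v/L$ & $\bar s$ & $0.247\pm0.005$\\
$\bar\tau Q/S$ & $\bar s\,n/(2f^2)$ & $0.175\pm0.007$\\
$\tau Q/S$ & $\kappa\,n/(2f^2)$ & between $0$ and $1.45$\\
$vL/(AQ)$ & $\lambda_2$ & $2.7548\pm0.0001$\\
$v\sqrt{S/A}/Q$ & $f\sqrt{2\lambda_2/n}$ & $1.97\pm0.03$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} collects the constants in dimensional form. In terms of the dune area the in-phase laws read
\[
\bar\tau\approx0.175\,\frac S{Q(d)},\qquad v\approx1.97\,Q(d)\sqrt{\frac AS}.
\]
The relaxation time is proportional to the mass, which supports the straight line drawn as a guide in Ref.~\cite{groh}. Groh et al.\ attribute the faster migration of coarse grains to a thicker mobile layer, that is, to a larger $Q$. Whatever the function $Q(d)$ may be, it cancels from $v\bar\tau$: a dune travels about a quarter of its windward length during one mean relaxation time. The powers of $S$ and $Q$ could be anticipated by scaling. The stability, the constants and their persistence at finite $\ell$ require the arguments above.

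The velocity exponents in $v\sim m^{-\alpha}$ and $v\sim L^{-\gamma}$ are $\alpha=1/2$ and $\gamma=1$, close to the measured $0.52\pm0.02$ and $1.05\pm0.04$ \cite{groh}. Equation~(\ref{vel}) limits the influence of the saturation length without any asymptotic assumption. For $B/A=0.25$, the product $vL/Q$ varies by less than 16\,\% over all grain sizes and all $L\ge L_0$. The measured height exponent $0.74\pm0.05$ is not reproduced, since the in-phase dune is scale invariant and has $v\sim1/H$.

In summary, we have proved the existence, uniqueness and linear stability of the barchan attractor in a nonlocal minimal model with a mirror bubble, within the parameter ranges of Results~1--3. At fixed mass the turnover time does govern the relaxation of the shape. In the in-phase limit the slowest decay time is below $2L/v$ and the mean relaxation time is exactly $\bar sL/v$. The observed rise of the velocity and fall of the relaxation time with grain size are then a single effect.

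Three questions remain open. The threshold $\eps_0$ is not explicit, so stability at $B/A=0.25$ is not established. The nonlinear approach from a triangular heap lies outside the linear theory. The dependence of the constants on the bubble shape and on the lid of a flow channel is also unknown. A measurement of $v\bar\tau/L$ for slightly steepened dunes of several grain sizes would test the present closure without any adjustable parameter.

\end{document}
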